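# Asymptotically exact strength-duration curve for the FitzHugh-Nagumo system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least boundary current of a given duration that launches a wave in the FitzHugh-Nagumo cable. The existing closed formula rests on linearization about the critical pulse and has no error estimate. For long stimuli and any activator threshold, we prove that the strength-duration curve is given by a root of an Airy equation, with an error bound. For a small activator threshold, slow recovery and any duration, we prove an exact variational formula, and elementary upper and lower bounds whose ratio is at most 1.7. At every duration the upper bound is closer to the true threshold than the linearized formula.

> A current applied to a nerve or a cardiac fibre either starts a travelling excitation or leaves no lasting trace. Analytical theories of the boundary between these outcomes usually replace it by its tangent plane at an unstable wave. The error of that step does not vanish with any small parameter of the model. Here the threshold is obtained from the nonlinear equations themselves.

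## I. Introduction

Neu, Preissig and Krassowska [1] studied ignition by a Galerkin reduction. Idris and Biktashev [2] linearized the stable manifold of the critical nucleus, and their method was extended to moving critical solutions in Refs. [3,4]. Bezekci and Biktashev [5] found its ingredients for the FitzHugh-Nagumo (FHN) system by expanding in the time-scale ratio $\gamma$ and the activator threshold $\beta$, which gave a closed strength-duration formula. Refinements include a quadratic approximation for stationary nuclei [4] and better rules for positioning the critical pulse [6]. None of these approximations has a controlled error.

Rigorous results mostly concern the scalar equation. Its thresholds are sharp [7,8], some have been estimated [9], and its rheobase was found by Mornev (see Ref. [4], Sec. II C). For FHN systems there are sufficient conditions for decay [10], for block [11] and, with piecewise linear kinetics, for propagation [12]. We know of no asymptotically exact strength-duration curve for the system.

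We obtain one in two regimes. For long durations $t_s$ and any $\beta\in(0,1/2)$, Theorem 1 gives the threshold as
$$I_r+K\Lambda+O\big(t_s^{-5/2}+\gamma^{5/6}\big).$$
Here $\Lambda$ is the lowest Dirichlet eigenvalue of $-d^2/dt^2+kt$ on $(0,t_s)$, and $I_r$, $K$ and $k\propto\gamma$ are explicit. Theorem 2 treats all durations in the small-parameter limit of Ref. [5]. It shows that the formula found there is more than 10% too high at every duration, and too high by a factor of about 3.8 for long stimuli.

Section II states the problem and proves criteria for failure and ignition. Section III derives the strength-duration curves and compares them with the linearized theory. Section IV discusses consequences and limitations.

## II. Theory

### A. Problem statement

On $x>0$ we consider
$$u_t=u_{xx}+f(u)-v,\qquad v_t=\gamma(\alpha u-v),\qquad f(u)=u(u-\beta)(1-u),\tag{1}$$
$$u=v=0\ \text{ at }t=0,\qquad u_x(0,t)=-I\,\mathrm H(t_s-t).\tag{2}$$
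Here $\mathrm H$ is the Heaviside function, $\alpha>0$ is fixed, $\gamma>0$, $0<\beta<1/2$ and $0\le I\le1$.

For large $M_0=M_0(\alpha)$, the region $\max(|u|,|v|/\alpha)\le M_0+e^{-x}$ is invariant (cf. Ref. [10]). With $M=M_0+1$ we therefore have
$$|u|\le M,\qquad v=\alpha\gamma\int_0^te^{-\gamma(t-s)}u\,ds,\qquad |v|\le\alpha M\gamma t.\tag{3}$$

The fast subsystem is the Zeldovich-Frank-Kamenetsky (ZFK) equation
$$u_t=u_{xx}+f(u),\tag{4}$$
whose front has speed $c=(1-2\beta)/\sqrt2$. We use the following result [13,14].

**(S)** *For $0\le\beta<1/2$ there is $\ell$ such that every solution of (4) on $\mathbb R$ with data in $[0,1]$, and at least $3/4$ on $[-\ell,\ell]$, tends to 1 uniformly on $|x|\le c't$ for each $c'<c$. For $\beta=0$ this holds for all nonzero continuous data in $[0,1]$.*

A stimulus *fails* if $(u,v)\to0$ uniformly. It *ignites* if $u(x_n,t_n)\ge3/4$ for some times $t_n\to\infty$ with bounded increments and some points $x_n\ge ct_n/2$. Let $I_-(t_s)$ be the infimum of the currents that do not fail, and $I_+(t_s)\ge I_-(t_s)$ the infimum of those that ignite. System (1) does not preserve order, so we estimate both.

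The theory of Ref. [5] is an expansion in $(\alpha\gamma/\beta^2)^{1/2}$. With $I=\beta^{3/2}J$ and $T=\beta t_s$, its leading term for a centred critical pulse is the Lapicque law of Ref. [2],
$$J_{\rm lin}(T)=\frac{45\pi/64}{1-e^{-5T/4}}.\tag{5}$$
Shifting the pulse divides (5) by a value of $\operatorname{sech}^3$, and so can only increase it.

### B. A criterion for failure

**Lemma 1.** *There is an absolute constant $c_0>0$ such that the stimulus fails if, at some time $t_1\ge t_s$,*
$$\|u\|_\infty\le\beta/8,\qquad \mathcal E:=\alpha\gamma\|u\|_2^2+\|v\|_2^2\le c_0\beta^{7/2}.$$

*Proof.* While $|u|\le\beta/4$ we have $f(u)/u\le-\beta/2$, so $\mathcal E'\le-\min(\beta,2\gamma)\,\mathcal E$. The $L^2$–$L^\infty$ bound for the heat kernel gives
$$\|u(t)\|_\infty\le\frac\beta8e^{-\beta(t-t_1)/2}+C\int_{t_1}^te^{-\beta(t-s)/2}(t-s)^{-1/4}\mathcal E(s)^{1/2}ds .$$
The last term is at most $C\beta\sqrt{c_0}$. For small $c_0$ the bound $|u|<\beta/4$ therefore persists. Then $\mathcal E\to0$, so $u\to0$ uniformly, and $v\to0$ by (3). ∎

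### C. A criterion for ignition

**Lemma 2.** *Let $0\le\beta_0<1/2$. There are $h\in[3/4,1)$ and $R,\theta_0>0$ such that, for $|\beta-\beta_0|\le\theta_0$, the stimulus ignites if $u(X,t_1)\ge h$ at some point with $X\ge R$ and $\gamma(1+t_1)\le\theta_0$.*

*Proof. Choice of $h$.* Consider the solutions of (4) with $\beta=\beta_0$ that are defined on $\mathbb R^2$ and bounded by $M$. They form a compact set under locally uniform convergence. Comparison with $x$-independent solutions gives $0\le u\le1$. By the strong maximum principle, $u(0,0)=1$ only if $u\equiv1$. We can thus fix $h<1$ so that $u(0,0)\ge h$ implies $u(\cdot,0)\ge3/4$ on $[-\ell,\ell]$.

*A barrier slower than the front.* The function $p_0(u)=u(1-u)/\sqrt2$ satisfies $p_0p_0'-cp_0+f=0$. Put $p=p_0\,[1-q(1-u)^{-4}]$. On $[0,h]$,
$$pp'-cp+f=-\frac{q(1+2\beta)}{\sqrt2\,(1-u)^4}\,p_0+O(q^2p_0).$$
Fix a small $q>0$ and let $c_1=c(\beta_0)-q/4$. For $\beta$ near $\beta_0$ we have $c_1>c/2$, and the solution of $\Psi'=-p(\Psi)$, $\Psi(0)=h$ satisfies
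$$\Psi''+c_1\Psi'+f(\Psi)\le-\sigma\Psi,\qquad\int_\xi^\infty\Psi\le C\Psi(\xi)\qquad(\xi\ge0)\tag{6}$$
with some $\sigma>0$.

*One step.* Extend $u$ and $v$ by zero to $t<0$. There are $\tau,R,\eta_0>0$ with the following property for $|\beta-\beta_0|\le\eta_0$.

**(P)** If $X\ge R$, $|u(X,t)|\ge h$, and $|v|\le\eta_0$ on the square of half-side $R$ centred at $(X,t)$, then $u(X,t)\ge h$ and $u(X+c_1\tau+1,t+\tau)\ge h$.

Indeed, by (S) we can choose $\tau$ so that all the entire solutions above with $u(0,0)\ge h$ have $u(c_1\tau+1,\tau)>h$. Counterexamples to (P) with $R\to\infty$ and $\eta_0\to0$ would have a subsequence converging to one of these solutions, by interior parabolic estimates. This is a contradiction.

*Induction.* For $n=R,R+1,\dots$, let $t_n^*$ be the first time at which $|u|\ge h$ somewhere in the region $\xi:=x-c_1t-n\ge0$. If $\theta_0$ is small, (3) allows us to apply (P) $\lceil c_1t_1\rceil$ times, starting from $(X,t_1)$. Hence $t_R^*<\infty$.

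Suppose $t_n^*<\infty$. For $t\le t_n^*$, let $m(t)$ be the supremum of $(|u|-\Psi(\xi))_+$ over the region up to time $t$. By (3) and (6), $|v|\le C\gamma\Psi+\alpha\gamma t\,m(t)$ there. We may assume $C\gamma\le\sigma$. Since $f(-\Psi)\ge-f(\Psi)$ and $|u|\le h$ on $\xi=0$, the maximum principle gives $m(t)\le C_n\int_0^tm$. Thus $|u|\le\Psi(\xi)$ up to time $t_n^*$.

The level $h$ is therefore attained at $x_n=c_1t_n^*+n$. Every $x$ with $|x-x_n|\le R$ lies in the region until time $t_n^*-R/c_1$. So on the square centred at $(x_n,t_n^*)$,
$$|v|\le\alpha\gamma\Big[c_1^{-1}\int_0^\infty\Psi+MR(1+c_1^{-1})\Big]\le\eta_0,$$
uniformly in $n$. By (P), $u(x_n,t_n^*)=h$ and $t_n^*\le t_{n+1}^*\le t_n^*+\tau$. Finally $t_n^*\to\infty$, because $u\to0$ as $x\to\infty$ uniformly on bounded time intervals. ∎

## III. Perturbation Analysis

In Subsections A–C, $\beta$ is fixed and constants may depend on $\alpha$ and $\beta$.

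### A. Finding the critical solution

We expand about the last subthreshold steady state of the *stimulated* cable. Let $F(u)=\int_0^uf$, and define $u_*$ and $\phi$ by
$$\phi=-u_*'=\sqrt{-2F(u_*)},\qquad u_*(0)=\beta .$$
Then $u_*$ is a steady state of (4), carrying Mornev's current
$$I_r=\phi(0)=\sqrt{\beta^3(2-\beta)/6}.\tag{7}$$

Let $L=\partial_x^2+f'(u_*)$, with the Neumann condition, act on continuous functions vanishing at infinity. We have $L\phi=0$, $\phi'(0)=f(\beta)=0$ and $\phi>0$, and the essential spectrum is $(-\infty,-\beta]$. Hence $0$ is a simple, isolated leading eigenvalue. In a norm equivalent to the supremum norm,
$$\|e^{tL}w\|\le e^{-\nu t}\|w\|\quad\text{whenever }\langle\phi|w\rangle:=\int_0^\infty\phi w\,dx=0,$$
for some $\nu>0$.

Taking $u_*$ as the variable of integration gives $\langle\phi|u_*\rangle=\beta^2/2$ and
$$N:=\langle\phi|\phi\rangle=\int_0^\beta u\sqrt{\beta-\tfrac23(1+\beta)u+\tfrac12u^2}\;du,\tag{8}$$
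$$B:=\tfrac12\int_0^\infty f''(u_*)\phi^3dx=-\int_0^\beta f''F\,du=\tfrac12\beta(1-\beta)I_r^2 .$$
The integral (8) is elementary. We define
$$K=\frac{N^2}{BI_r}=\frac{2N^2}{\beta(1-\beta)I_r^3},\qquad k=\frac{\alpha\gamma\beta^2}{2KI_r},\qquad\lambda=\frac{I-I_r}{K}.\tag{9}$$

### B. Finding the amplitude equation

We choose, in this order, a small $\eta$, a large $t_0$, a small $\lambda_0$ and a small $\theta$. We assume
$$1/\theta\le t_s\le\theta/\gamma.\tag{10}$$
In this subsection $|\lambda|\le\lambda_0$ and $t\le t_s$, and we put $\rho=|\lambda|+\gamma t$.

Fix a smooth, exponentially decaying $g_0$ with $g_0'(0)=-1$ and $\langle\phi|g_0\rangle=0$. Write
$$d:=u-u_*=a\phi+K\lambda g_0+w,\qquad\langle\phi|w\rangle=0,\qquad z=Ba/N.$$
Then $w_x(0,t)=0$. Projection of (1) on $\phi$ gives
$$Na'=I_rK\lambda+\big\langle\phi\,\big|\,d^2(1+\beta-3u_*-d)-v\big\rangle .\tag{11}$$
While $\|d\|$ is small, (3), (11) and the complementary projection give
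$$|a'|\le C(a^2+\|w\|^2+\rho),\qquad D^+\|w\|\le-\nu\|w\|+C(a^2+\|w\|^2+\rho),$$
where $D^+$ is the upper right derivative. For any sufficiently large $C_1$, the quantity $P=\|w\|-C_1a^2$ therefore satisfies
$$D^+P\le-\tfrac\nu2P+C\rho\tag{12}$$
while $\|d\|$ is small.

To see how the solution enters this neighbourhood, first take $\lambda=\gamma=0$ and leave the current on. The solution increases to a steady state between $0$ and $u_*$. That state obeys $u_x^2=-2F(u)$, so the boundary condition forces it to be $u_*$. Thus $d<0$ and $\|d\|\to0$.

By (12), $\|w\|\le C_1a^2+Ce^{-\nu t/2}$. Since $\langle\phi|\,|d|\rangle=N|a|$, (11) gives $|a'|\le C\|d\|\,|a|$, so $a$ decays more slowly than any exponential. After doubling $C_1$, we can fix $t_0$ with $P(t_0)<0$ and $-\eta<z(t_0)<0$. By continuity these inequalities persist, with a fixed margin, for small $\lambda_0$ and $\theta$.

Now (12) gives $\|w\|\le C(z^2+\rho)$ for $t\ge t_0$, as long as $|z|\le\eta$. In particular
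$$z'\ge z^2/2-C\rho,\tag{13}$$
so $z$ cannot reach $-\eta$. Inserting $\langle\phi|u\rangle=\beta^2/2+Na$ into (3) and (11), we find
$$z'=\lambda+z^2-kt+\mathcal R,\qquad|\mathcal R|\le C\Big(|z|^3+\rho^{3/2}+\gamma+\gamma\int_{t_0}^t|z|\Big).$$

To remove the integral, fix $t$ and let $r^2=C\rho(t)\ge\gamma$. By (13), the derivative of $\operatorname{sgn}(z)\ln(1+|z|/r)$ is at least $|z|/2-r$ on $[t_0,t]$. Hence $\int_{t_0}^t|z|\le2rt+4\ln(1+\eta/r)$. We arrive at
$$z'=\lambda+z^2-kt+\mathcal R,\qquad|\mathcal R|\le C\big(|z|^3+|\lambda|^{3/2}+(\gamma t)^{3/2}+\gamma\ln(1/\gamma)\big).\tag{14}$$
This holds from $t_0$ until $t=t_s$ or $z=\eta$. Without $\mathcal R$, it is the classical Riccati equation for slow passage near a fold [15].

### C. Strength-duration curve for long stimuli

Let $\Lambda$ be the lowest Dirichlet eigenvalue of $-d^2/dt^2+kt$ on $(0,t_s)$. We show that the outcome changes at $\lambda=\Lambda+O(\delta^{5/2})$, where
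$$\delta=t_s^{-1}+\gamma^{1/3}.$$
Scaling and domain monotonicity show that $\Lambda$ lies between two positive multiples of $\delta^2$. Put $t_c=\min(t_s,\delta^{-3/2})\ge1/\delta$.

#### 1. Preliminary estimates

**(E)** *The lowest Dirichlet eigenvalue on an interval whose ends are within $O(\delta^{-1/2})$ of $0$ and $t_c$ is $\Lambda+O(\delta^{5/2})$. If $t_c<t_s$, the same holds with a Neumann condition at the right end.*

An affine change of $t$ reduces this to the interval $(0,t_c)$. It multiplies the Rayleigh quotient by $1+O(\delta^{1/2})$ and adds $O(k\delta^{-1/2})$.

It remains to treat $t_c<t_s$. Then $\gamma\ge\delta^3/8$, so $kt_c\ge4\Lambda$. Let $\Lambda_D$ and $\Lambda_N$ be the two eigenvalues on $(0,t_c)$. Dirichlet-Neumann bracketing gives $\Lambda_N\le\Lambda\le\Lambda_D$. The normalized eigenfunction for $\Lambda_N$ has squared norm at most $2\Lambda_N/(kt_c)\le1/2$ on $t>t_c/2$. Multiplying it by $\min(1,2-2t/t_c)$ gives $\Lambda_D\le\Lambda_N+8/t_c^2$. This proves (E).

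Next let $\lambda_\pm=\Lambda\pm C_2\delta^{5/2}$ with $C_2$ large, and let $\vartheta=C\delta^{1/2}$. For $t\le t_c$ we have $\gamma t\le\delta^{3/2}$. The functions $\lambda\pm C|\lambda|^{3/2}$ increase on $[-\lambda_0,\lambda_0]$. So wherever $|z|\le\delta^{1/2}$ and $t\le t_c$, (14) gives
$$Z'\le Z^2+\lambda_--kt+C\delta^{5/2},\qquad Z=(1+\vartheta)z,\qquad\text{if }-\lambda_0\le\lambda\le\lambda_-,\tag{15}$$
$$Z'\ge Z^2+\lambda_+-kt-C\delta^{5/2},\qquad Z=(1-\vartheta)z,\qquad\text{if }\lambda_+\le\lambda\le\lambda_0.\tag{16}$$
For small $\delta$, the constants $C$ do not depend on $C_2$.

#### 2. Failure below the curve

Let $-\lambda_0\le\lambda\le\lambda_-$ and $s=3\delta^{-1/2}$. If $t_c=t_s$, let $y>0$ be the Dirichlet eigenfunction on $(-s,t_c+s)$. Otherwise use $(-s,t_c)$, with $y'(t_c)=0$. By (E), $\bar z=-y'/y$ satisfies
$$\bar z'=\bar z^2+\Lambda-kt+O(\delta^{5/2}).$$
Wherever $|\bar z|\ge\delta^{1/2}$ we have $\bar z'\ge\bar z^2/2$. Such a value on $[0,t_c]$ would force a pole within distance $2\delta^{-1/2}$, or contradict $\bar z(t_c)=0$ in the Neumann case. Hence $|\bar z|<\delta^{1/2}$ on $[0,t_c]$.

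At $t_0$ we have $Z<\bar z$, and for large $C_2$ inequality (15) excludes a first contact. So $z<\delta^{1/2}$ up to $t_c$. If $t_c<t_s$, then also $z(t_c)<0$. In that case $z$ stays negative, since at $z=0$ equation (14) gives $z'\le C\delta^2-kt/2<0$. Consequently
$$-\alpha M\theta/\beta\le u\le u_*+C\eta\qquad(0\le t\le t_s),\tag{17}$$
where the constant on the left is a subsolution by (3).

The same bounds hold for $\lambda<-\lambda_0$. The function $\chi=\phi\int_0^xu_*\phi^{-2}$ is bounded and nonnegative, with $\chi''+f'(u_*)\chi=-1$ and $\chi'(0)=\beta/I_r$. For a fixed small $q>0$, the function $u_*+q\chi$ is therefore a supersolution once $\alpha M\theta\le q/2$.

With the current off, the ZFK solution starting from $u_*$ has supremum below $\beta$ after unit time. For small $\eta$ so does the solution starting from $u_*+C\eta$, which therefore tends to zero uniformly. By (3) and (17), $\|u(t_s+\tau_1)\|_\infty\le\beta/8$ for a fixed $\tau_1$ and small $\theta$.

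By (17), $|u|\le\beta/4$ outside a fixed interval. So on $[0,t_s]$,
$$\frac{d}{dt}\|u\|_2^2\le C-\beta\|u\|_2^2+2\|u\|_2\|v\|_2,\qquad\|v(t)\|_2\le\alpha\theta\sup_{t'\le t}\|u(t')\|_2 .$$
Thus $\|u\|_2\le C$ up to $t_s$, and by Gronwall's inequality up to $t_s+\tau_1$. At that time $\mathcal E\le C(\gamma+\theta^2)$, and Lemma 1 gives failure.

#### 3. Ignition above the curve

Let $\lambda_+\le\lambda\le\lambda_0$. For $t\le t_c$, (14) gives $z'\ge z^2/4$ wherever $\delta^{1/2}\le|z|\le\eta$. Hence $z\ge-\delta^{1/2}$ from time $5\delta^{-1/2}$ on. Once $z$ exceeds $\delta^{1/2}$, it reaches $\eta$ within a further time $4\delta^{-1/2}$.

Suppose $|z|\le\delta^{1/2}$ throughout $[5\delta^{-1/2},\,t_c-5\delta^{-1/2}]$. Let $y$ be the lowest Dirichlet eigenfunction on this interval. Multiply (16) by $y^2$, integrate, and use
$$\int y^2(Z'-Z^2)=\int y'^2-\int(y'+yZ)^2\le\int y'^2 .$$
With (E) this gives $\lambda_+\le\Lambda+C\delta^{5/2}$, which is false for large $C_2$. So $z(t_1)=\eta$ at some $t_1\le t_c-\delta^{-1/2}$.

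Continue from $u(\cdot,t_1)$ by the ZFK equation with the smaller current $I_r$. The deviation from $u_*$ obeys
$$\tilde d_t=L\tilde d+\tilde d^2(1+\beta-3u_*-\tilde d).\tag{18}$$
The last term is nonnegative for $\tilde d\le1-2\beta$. As $\|d(t_1)\|\le C\eta$, the function $e^{(t-t_1)L}d(t_1)$ is a subsolution. It converges at a uniform rate to $a\phi$, where $a=N\eta/B$.

Below $a\phi$ lies $S=(a\phi-a^3)_+$, which is a stationary subsolution of (18). Indeed, $LS=-a^3f'(u_*)$ where $S>0$. This is negative only on a fixed bounded interval, where the quadratic term, of order $a^2$, dominates it.

The ZFK solution starting from $u_*+S$ thus increases to a bounded steady state $\bar u>0$ with $\bar u(0)>\beta$ and $\bar u'(0)=-I_r$. We claim $\bar u\ge1$. Otherwise the first integral $\bar u'^2/2+F(\bar u)$ exceeds the maximum of $F$ on $[0,\min(1,\bar u(0))]$. To see this, evaluate it at $x=0$ if $\bar u(0)\le1$, and at the crossing of the level 1 otherwise. Then $\bar u$ would decrease through zero, which is impossible.

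So $u_*+\tilde d\ge(1+h)/2$ at $x=R$ after a time $\tau_2$ independent of $\delta$. For small $\delta$ we have $t_1+\tau_2\le t_c$, and $v=O(\delta^{3/2})$ up to that time. Comparison gives $u(R,t_1+\tau_2)\ge h$, and Lemma 2 gives ignition.

Finally, for $\lambda=\lambda_0$ and $\gamma=0$, (14) gives $z'\ge\lambda_0/2$, so the level $(1+h)/2$ is reached at $x=R$ in a fixed time. By comparison, (3) and Lemma 2, all larger currents $I\le1$ also ignite. We have proved the following.

**Theorem 1.** *Let $\alpha>0$ and $0<\beta<1/2$. There are $C,\theta>0$ such that the following holds whenever $1/\theta\le t_s\le\theta/\gamma$. Define $I_r$, $K$ and $k$ by (7)–(9), and let*
$$I_c=I_r+Kk^{2/3}m,\tag{19}$$
*where $m$ is the least root of*
$$\operatorname{Ai}(-m)\operatorname{Bi}(k^{1/3}t_s-m)=\operatorname{Bi}(-m)\operatorname{Ai}(k^{1/3}t_s-m).$$
*Put $\Delta=C(t_s^{-5/2}+\gamma^{5/6})$. Then every current in $[0,I_c-\Delta]$ fails, and every current in $[I_c+\Delta,1]$ ignites.*

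The Airy equation is the eigenvalue condition for $\Lambda=k^{2/3}m$. The error is $O(\delta^{1/2})$ relative to $I_c-I_r$, so this excess is itself asymptotically exact. Its limiting forms are
$$I_c-I_r\sim\begin{cases}\pi^2K/t_s^2,&1\ll t_s\ll\gamma^{-1/3},\\[2pt] |a_1|\,Kk^{2/3},&t_s\gg\gamma^{-1/3},\end{cases}\tag{20}$$
where $a_1=-2.338\ldots$ is the first zero of Ai. For small $\beta$ we have $N\sim(3/5-2\sqrt3/15)\beta^{5/2}$, and the second line becomes $I_c\approx I_r[1+4.13\,(\alpha\gamma/\beta^2)^{2/3}]$.

### D. Strength-duration curve for arbitrary durations

Now let $\beta\to0$ with $\alpha\gamma/\beta^2\to\varepsilon\in[0,\infty)$, keeping $J=\beta^{-3/2}I$ and $T=\beta t_s$ fixed. Put $u=\beta U$ and $v=\beta^2V$, and measure $x$ and $t$ in units of $\beta^{-1/2}$ and $\beta^{-1}$. The limit problem is
$$U_t=U_{xx}+U^2-U-V,\qquad V_t=\varepsilon U,\qquad U_x(0,t)=-J\,\mathrm H(T-t),\tag{21}$$
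with zero initial data. By Gronwall's inequality, the rescaled solutions of (1) converge to its solution in $L^2\cap L^\infty$, on every compact time interval on which the latter exists.

#### 1. Blow-up implies ignition

Suppose the solution of (21) blows up at time $T_1$. We return to the original variables and let $\tau(m)$ be the first time at which $\|u\|_\infty=m$. We claim that there are $A$ and $C$ such that
$$A\beta\le m\le\tfrac14,\quad\tau(m)\le(T_1+1)/\beta\quad\Longrightarrow\quad\tau(2m)\le\tau(m)+C/m .$$

If not, take counterexamples with $A=C\to\infty$. Extend $u$ evenly, choose $x_0\ge0$ with $|u(x_0,\tau(m))|=m$, and set
$$W=m^{-1}u\big(x_0+x/\sqrt m,\ \tau(m)+t/m\big).$$
For $t\le C$ we have $|W|\le2$, and (3) gives $|v|/m^2=O(\beta/m)\to0$. The rescaled current $J(\beta/m)^{3/2}$ also tends to zero. A subsequence thus converges to an entire solution of
$$W_t=W_{xx}+W^2(1-m_\infty W),\qquad0\le m_\infty\le\tfrac14,$$
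with $|W|\le2$ and $|W(0,0)|=1$. Comparison with $x$-independent solutions gives $W\ge0$. Then (S) for $\beta=0$, rescaled, forces $W$ to exceed 2. This proves the claim.

Increase $A$ so that $A\ge2C$, and start from the power of 2 lying in $[A\beta,2A\beta)$. For small $\beta$ this level is reached before $T_1/\beta$. Summing the doubling times gives $\tau(1/2)\le(T_1+1)/\beta$.

Take the same limit about a point where $|u|=1/2$, now without rescaling. It is a nonzero entire solution of (4) with $\beta=0$, and it tends to 1 by (S). Since $\gamma t=O(\beta)$, Lemma 2 with $\beta_0=0$ applies. *So the stimulus ignites for all small $\beta$.*

#### 2. The exact threshold

Let $\varepsilon=0$. Then $V=0$, and $U\ge0$ increases with $J$ and decreases with $x$. Let $J_*(T)$ be the supremum of the currents for which $U$ is global.

Suppose $U$ is global for a current $J_2>J$. We use a concave change of unknown, in the spirit of Ref. [16]. For $\tilde U=U/(1+qe^tU)$ with $q>0$,
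$$\tilde U_t-\tilde U_{xx}\ge\frac{U^2-U-qe^tU^2}{(1+qe^tU)^2}=\tilde U^2-\tilde U .$$
For small $q$, its boundary current is at least $J$ on $[0,T]$. So all solutions with currents up to $J$ are bounded by $e^{-t}/q$. At any fixed rescaled time,
$$\beta^{-7/2}\mathcal E=(\alpha\gamma/\beta^2)\|U\|_2^2+\|V\|_2^2\to0 .$$
By Lemma 1, all these currents fail for small $\beta$. Together with the previous step, this gives $\beta^{-3/2}I_\pm\to J_*(T)$.

We identify $J_*$ by a duality of the type introduced by Baras and Pierre [17]:
$$J_*(T)=\inf_\psi\frac{Q[\psi]}{\int_0^T\psi(0,t)\,dt},\qquad Q[\psi]=\iint_{\psi>0}\frac{(\psi-\psi_t-\psi_{xx})^2}{4\psi}\,dx\,dt .\tag{22}$$
Here $\psi$ is continuous on $x,t\ge0$, twice differentiable in $x$ and piecewise differentiable in $t$. It is positive before some finite time and zero afterwards. It has $\psi_x(0,t)=0$, and it decays exponentially in $x$ together with these derivatives.

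If $U$ is global, integration by parts gives
$$J\int_0^T\psi(0,t)\,dt=\iint\big[U(\psi-\psi_t-\psi_{xx})-U^2\psi\big]\le Q[\psi].$$
So $J_*$ is at most the infimum.

Conversely, let $J$ be at most the infimum, and let $U$ exist up to $t_1$. Take $\psi=(1+t_1-t)_+^2\operatorname{sech}x$ for $t\ge t_1$, and solve $\psi-\psi_t-\psi_{xx}=2U\psi$ backwards for $t<t_1$. Then $Q[\psi]=\int_0^{t_1}\!\int U^2\psi+C$, with $C$ independent of $t_1$. Hence
$$\int U(x,t_1)\operatorname{sech}x\,dx=J\int_0^{\min(T,t_1)}\psi(0,t)\,dt-\int_0^{t_1}\!\!\int U^2\psi\le C .$$
As $U$ decreases with $x$, its integrals over unit intervals are uniformly bounded. Duhamel's formula now gives
$$\|U(t)\|_\infty\le J+C\int_0^t\big(1+(t-s)^{-1/2}\big)\|U(s)\|_\infty\,ds,$$
which excludes blow-up. This proves (22).

#### 3. An elementary upper bound

For any $\varepsilon\ge0$ we use Kaplan's method [18] with an adjustable weight. Let $U_*$ be the decreasing, decaying solution of $U_*''+U_*^2-U_*=0$ with $U_*(0)=1$. It has $U_*'(0)=-1/\sqrt3$. For $j>0$ put $g(x)=-\frac{d}{dx}U_*(\sqrt3\,jx)$. Then
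$$\int g=1,\qquad g(0)=j,\qquad g'(0)=0,\qquad\int\frac{g''^2}{4g}=\frac{9j^4}4\int_0^1(1-2U)^2dU=\frac{3j^4}4 .$$

Let $a=\int Ug$, $b=\int Vg$ and $z=a-1/2$. Using $\int g''=0$ and $(U-a)g''+(U-a)^2g\ge-g''^2/(4g)$, we get
$$z'\ge jJ\,\mathrm H(T-t)+z^2-\kappa^2-b,\qquad b'=\varepsilon(z+\tfrac12),\qquad\kappa^2=\tfrac14(1+3j^4),$$
with $z(0)=-1/2$ and $b(0)=0$. Define $\zeta>1/2$ and $J_{\rm up}$ by
$$\zeta^2=\frac{1+3j^4}4+\varepsilon\big[1+(\zeta+\tfrac12)T\big],\qquad J_{\rm up}=\frac1j\left[\zeta^2+\Big(\frac T{\zeta+1/2}+\frac{T^2}{12}\Big)^{-1}\right].\tag{23}$$

Let $J>J_{\rm up}$ and $\omega^2=jJ-\zeta^2$, and suppose the solution is global. Until $z=\zeta$ or $t=T$, we have $z'\ge\omega^2+z^2$. By concavity of the arctangent, the time needed to reach $\zeta$ is at most
$$t'=\frac2\omega\arctan\frac{\zeta+1/2}{2\omega}.$$
The inequality $y\cot y\le1-y^2/3$ at $y=\omega t'/2$ gives $\omega^{-2}\ge t'/(\zeta+\frac12)+t'^2/12$. Hence $t'<T$.

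When $z$ reaches $\zeta$, the quantity $Y=z^2-\kappa^2-b-\varepsilon$ is nonnegative. From then on
$$z'\ge Y,\qquad Y'\ge2z\,[\,Y+jJ\,\mathrm H(T-t)\,].$$
So $Y$ becomes positive. Comparison with the system $z'=Y$, $Y'=2zY$, which conserves $Y-z^2$, gives blow-up. Thus every $J>J_{\rm up}$ ignites for small $\beta$.

#### 4. An elementary lower bound

Let $\varepsilon=0$. The supersolution $U_*$ gives $J_*\ge1/\sqrt3$. For larger $J$ we adapt Weissler's supersolution [19]. Solve
$$Z_t=Z_{xx}+(m-1)Z,\qquad m(t)=Z(0,t),$$
with the data of (21). Since $0\le Z\le m$, we have $U\le Z$. The moment $r=\int Ze^{-x}dx$ obeys
$$r'=J\,\mathrm H(T-t)-m(1-r).$$
The function $Z$ can blow up only if $\int m\,dt$ diverges, and then $r$ diverges too. After time $T$, $r$ cannot cross 1. So $U$ is global if $r<1$ on $[0,T]$.

On this interval,
$$m(t)=J\int_0^t\frac{e^{-s}}{\sqrt{\pi s}}\exp\Big(\int_{t-s}^tm\Big)ds .$$
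Picard iteration from zero shows that $m$ is nondecreasing. For fixed $t_1\le T$, the function $Z_x+JZ/m(t_1)$ solves the same linear equation as $Z$. It vanishes initially and is nonpositive at $x=0$ up to time $t_1$, so it is nonpositive everywhere.

Hence $Z\le me^{-Jx/m}$ and $r\le m^2/(m+J)$, which implies $m\ge r/2+\sqrt{Jr}$. Therefore, while $r<1$,
$$r'\le D(r):=J-(1-r)\big(r/2+\sqrt{Jr}\big).$$
To reach $r=1$ requires $D>0$ on $[0,1]$, and takes a time of at least
$$\int_0^1\frac{dr}D\ge\Big(\int_0^1D\,dr\Big)^{-1}=\Big(J-\frac1{12}-\frac4{15}\sqrt J\Big)^{-1}.$$
For $J\ge1/\sqrt3$ we have $\frac1{12}+\frac4{15}\sqrt J>\frac27$. We conclude that
$$J_*(T)\ge J_{\rm low}(T):=\max\Big\{\frac1{\sqrt3},\ \frac1T+\frac27\Big\}.\tag{24}$$

#### 5. Comparison of the curves

Take $\varepsilon=0$ and $j=2/3$. Then $\zeta^2=43/108$, and (23) gives
$$J_{\rm up}\le0.5973+\frac{1.697}T-\frac{0.1598}{1+0.0943\,T}.$$
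For $T\le3.5$ this is at most $0.478+1.697/T<1.7\,(2/7+1/T)$. For $T\ge3.5$, since $J_{\rm up}$ decreases with $T$, we have $J_{\rm up}<0.963<1.7/\sqrt3$.

For $j=1$, (23) gives $J_{\rm up}<1+3/(2T)$. On the other hand, $(1-e^{-y})^{-1}\ge1/y+1/2$ gives
$$J_{\rm lin}\ge\frac{45\pi}{128}+\frac{9\pi}{16T}>1.1\Big(1+\frac3{2T}\Big).$$
We collect these results.

**Theorem 2.** *Fix $\alpha,T>0$. Let $\beta\to0$ with $t_s=T/\beta$ and $\alpha\gamma/\beta^2\to\varepsilon<\infty$.*

*(a) For every $\varepsilon\ge0$ and $j>0$, $\ \limsup\beta^{-3/2}I_+\le J_{\rm up}$, with $J_{\rm up}$ given by (23).*

*(b) If $\varepsilon=0$, both $\beta^{-3/2}I_-$ and $\beta^{-3/2}I_+$ converge to the value $J_*(T)$ in (22). For every $T>0$,*
$$J_{\rm low}\le J_*\le\min_jJ_{\rm up}\le\min\{1.7\,J_{\rm low},\ J_{\rm lin}/1.1\}.$$

The choice $j=1/\sqrt3$ shows that the two bounds meet as $T\to\infty$. In that limit $J_{\rm lin}/J_*\to45\sqrt3\,\pi/64\approx3.83$.

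As an illustration at the short end, Fig. 1 of Ref. [4] reports the ZFK threshold $I\approx0.5571$ for $\beta=0.05$ and $t_s=0.6$. This is $J\approx49.8$ at $T=0.03$. Formula (23) with $j=1$ gives $50.8$, and (5) gives $60.0$.

## IV. Discussion

Theorems 1 and 2 replace the linearized criterion by thresholds that are exact in their respective limits. Neither needs the critical pulse or a rule for positioning it, and Theorem 1 does not need small $\beta$.

Two qualitative conclusions follow from (20). First, before accommodation acts, the threshold approaches Mornev's value as $t_s^{-2}$. The linear and quadratic approximations for a critical nucleus [2,4] depend on $t_s$ only through exponentials. Second, accommodation raises the plateau of the curve by an amount of order $\gamma^{2/3}$. No series in powers of $\gamma^{1/2}$ contains this term.

These facts may explain an observation left open in Ref. [5], that Lapicque's law fits the computed curve less well at the smaller $\gamma$. The algebraic tail is cut off at $t_s\sim k^{-1/3}$, so it becomes more visible as $\gamma$ decreases. We have not checked that those computations lie in the asymptotic range.

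The results have limits. The constants $C$ and $\theta$ in Theorem 1 are not explicit, and durations beyond $\theta/\gamma$ are not covered. For fixed $T$ and $\varepsilon>0$ we have only an upper bound. Ignition here means that excitation travels to infinity at a positive speed; we do not prove convergence to the profile of the stable pulse. Natural next steps are a lower bound for $\varepsilon>0$ and an extension of the fold reduction to ionic models.
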